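# Every zesting is a condensed fiber product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaney, Galindo, Plavnik, Rowell and Zhang showed that the condensed fiber product with a pointed extension of a transparent pointed subcategory is a zesting. We extend the product to arbitrary subcategories and prove the full converse: every $G$-crossed zesting and every braided zesting is a condensed fiber product with a pointed category. We then prove that, in any braided fusion category, condensation gives a bijection between extensions of two mutual centralizers. This yields an exact criterion for a product with a non-degenerate category to be a braided zesting, and determines the effect of zesting on Witt classes. It also classifies the $G$-crossed extensions of any braided fusion category that share a given action.

## 1. Introduction

### Known results

Zesting [Z1, Z2] twists the tensor product of a graded category by a 2-cocycle $\lambda$ of invertible objects. The main theorem of [Z3, §4] relates it to condensation. Let $A$ be a pointed symmetric category that is transparent in the trivial component of a $G$-crossed braided category $C$. Then the condensed fiber product of $C$ with a pointed $G$-crossed extension of $A$ is a zesting of $C$. If both factors are non-degenerate and graded by monodromy with $A$, it is a braided zesting.

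This theorem goes in one direction only, and it does not reach zestings with non-transparent $\lambda$. Non-transparent and non-pointed subcategories are left for future work in [Z3, §5].

The closest other results I know are these.

- The $G$-crossed extensions of a *non-degenerate* category with a given action form an $H^3(G,\mathbb C^\times)$-torsor, if any exist [ENO]. Super-modular analogues appear in [ABK].
- Minimal modular extensions form a torsor under condensation along a *symmetric* subcategory [LKW].
- Cheng and Seiberg [CS] use condensation along non-symmetric pointed subcategories. Cheng [Ch, (II.1)] proposes that stacking with $Z(A)$ and condensing along any subcategory $A$ changes nothing. He records proofs for $A$ modular, symmetric or pointed.
- Invariants of zestings are computed in [Z1, GMR, DM].

### New results

Suppose $X$ and $M$ are braided fusion categories with $A\subset X$ and $A^{\rm rev}\subset M$. Write
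$$X\#_AM=(X\boxtimes M)^{\rm loc}_{L_A},\qquad L_A=\bigoplus_{a\in{\rm Irr}A}a^*\boxtimes a .$$
In §3 we also define a condensed fiber product $C\circledast_AQ$ over any $G$-stable subcategory $A\subset C_e$ of a $G$-crossed category. These two operations extend the two products of [Z3].

**Theorem A.** Let $C$ be a $G$-crossed braided fusion category, and let $A\subset C_e$ be any $G$-stable pointed subcategory, for example the maximal one.

1. For every zesting datum $\zeta$ with values in $A$ there is an explicit pointed category $Q_\zeta$ with $C^\zeta\simeq C\circledast_AQ_\zeta$. It depends only on $A$, its $G$-action and $\zeta$. Conversely, $C\circledast_AQ$ is a zesting of $C$ whenever $Q$ is pointed with $Q_e=A$.
2. We have $(C^\zeta)^G\simeq C^G\#_{A^G}Z(Q_\zeta)$. So, after gauging, every zesting consists of stacking with a twisted quantum double and condensing.
3. Let $C$ now be any braided fusion category, with universal grading group $U$. Every braided zesting of $C$, for any faithful grading, is the de-equivariantization of a fiber product $C\boxtimes^UP$, with $P$ pointed and braided, by a transparent pointed Tannakian subcategory.

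The proof of (2) also gives Cheng's identity in general (Proposition 3.1).

**Theorem B.** Let $X$ be any braided fusion category, with Müger center $E$. Let $A\supset E$ be any fusion subcategory and $K$ its centralizer. Then $M\mapsto Y=X\#_AM$ is a bijection between equivalence classes of

- braided fusion categories $M\supset A^{\rm rev}$ in which $E$ is transparent, and
- braided fusion categories $Y\supset K$ in which $E$ is transparent.

Its inverse is $Y\mapsto(X\#_KY^{\rm rev})^{\rm rev}$. Moreover:

1. $\dim Y/\dim K=\dim M/\dim A$.
2. The centralizer of $A$ in $M$ is equivalent to that of $K$ in $Y$. The equivalence is the identity on $A\cap K$ and identifies the Müger centers of $M$ and $Y$.
3. Faithful gradings of $M$ with trivial component $A^{\rm rev}$ correspond to faithful gradings of $Y$ with trivial component $K$.

The bijection of [LKW] is the case where $X$ is non-degenerate, $A$ is symmetric and $M$ is a minimal non-degenerate extension. For non-degenerate $X$, the theorem is in the spirit of [DNO, §3] and [JR]. Our applications need both degenerate $X$ and degenerate $M$.

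Next let $C$ be non-degenerate and faithfully graded by an abelian group $\Gamma$. Put $K=C_0$, and let $A$ be its centralizer. Then $A$ is pointed with group $\widehat\Gamma$, but it need not be symmetric. By Theorem B, each braided $\Gamma$-extension of $K$ is $C\#_AP$ for a unique braided $\Gamma$-extension $P$ of $A^{\rm rev}$.

A simple object $p\in P$ has a degree $|p|\in\Gamma$. It also has a *charge* $\kappa(p)\in\Gamma$, defined by requiring each invertible $a\in A$ to have the same monodromy with $p$ as with the objects of $C_{\kappa(p)}$. Let $\Gamma_A\subset\Gamma_{\rm pt}\subset\Gamma$ be the groups of degrees in $C$ of the invertible objects of $A$ and of $C$.

**Theorem C.** The extension $C\#_AP$ is a braided zesting of $C$ if and only if $P$ is pointed and $\kappa(p)-|p|\in\Gamma_{\rm pt}$ for all simple $p$. It is a braided zesting with $j={\rm id}$ if and only if the same holds with $\Gamma_A$ in place of $\Gamma_{\rm pt}$.

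In the setting of [Z3] we have $\kappa(p)=|p|$, so the implication proved there becomes an equivalence. It also follows that any non-degenerate braided zesting changes the Witt class only by a pointed class (Corollary 5.1).

Finally, a $G$-crossed extension of $B$ induces a $G$-action on $B$ that is canonically trivialized on the Müger center $E$ of $B$. Fix one extension $C$. A *marking* of another extension is an isomorphism between the two actions on $B$ that respects these trivializations.

**Theorem D.** For any braided fusion category $B$, the map $P\mapsto C\circledast_EP$ is a bijection from equivalence classes of $G$-crossed extensions of $E$ to equivalence classes of marked $G$-crossed extensions of $B$.

This gives the exact range of the product over the Müger center, with no pointedness assumption. For $E={\rm Vec}$ it is the $H^3$-torsor of [ENO].

## 2. Preliminaries

We work over $\mathbb C$, and $\dim$ is the Frobenius–Perron dimension. We often omit $\otimes$. Gradings are faithful. Equivalences of extensions restrict to the identity on the subcategory being extended, and preserve any given grading. The fiber product is $C\boxtimes^GQ=\bigoplus_g C_g\boxtimes Q_g$.

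We write $Z_2$ for the Müger center and $K'$ for a centralizer. Half-braidings have the form $e_{v,w}:vw\to wv$. For invertible $z$, monodromy with $z$ defines $\chi_z\in{\rm Aut}_\otimes({\rm Id})$.

### Standard facts

**(F1)** [DGNO, §3; EGNO, Ch. 8–9]. For fusion subcategories of a braided fusion category $N$,
$$\dim K\dim K'=\dim N\dim(K\cap Z_2(N)),\qquad K''=K\vee Z_2(N),$$
$$\dim(K_1\vee K_2)\dim(K_1\cap K_2)=\dim K_1\dim K_2 .$$
The center $Z(D)$ of a fusion category is non-degenerate of dimension $(\dim D)^2$. If $N$ is non-degenerate, $\chi:{\rm Inv}(N)\to{\rm Aut}_\otimes({\rm Id}_N)$ is an isomorphism.

**(F2)** [BN, Prop. 6.1; DMNO, §3]. Let $F:T\to D$ be a tensor functor between fusion categories, with right adjoint $R$. Put $L=R(1)$, with counit $\varepsilon:F(L)\to1$. There is a unique family $\sigma_v:Lv\to vL$ with
$$(1\otimes\varepsilon)F(\sigma_v)=\varepsilon\otimes1.\tag{1}$$
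It makes $L$ a connected étale algebra in $Z(T)$. The subcategory generated by the image of $F$ is tensor equivalent to $T_L$, with $F$ becoming the free module functor. Its dimension is $\dim T/\dim L$.

**(F3)** [Sch; DMNO, §3]. For an étale algebra $L\in Z(T)$ we have $Z(T_L)\simeq Z(T)^{\rm loc}_L$, compatibly with the forgetful functors. The free module on $v$ is local if and only if $v$ centralizes $L$. On such objects the free module functor is braided. A local module centralizes the free module on such a $v$ if and only if its underlying object centralizes $v$.

**(F4)** [ENO, Thm. 6.1]. In a graded fusion category $D$, every left $D_e$-module functor $D_g\to D_h$ is isomorphic to $-\otimes w$ for some $w\in D_{g^{-1}h}$.

**(F5)** We use right $G$-crossed braidings $c_{x,y}:xy\to yx^h$, for $y\in C_h$. By [Ga] we may take $C$ strict. A $G$-crossed structure on a $G$-extension $C$ of $B$ is equivalent to a braided lift $B^{\rm rev}\to Z(C)$ of the inclusion [DN, Prop. 8.11]. The lift is $b\mapsto(b,c_{-,b}^{-1})$.

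Equivariantization is a 2-equivalence from (not necessarily faithfully graded) $G$-crossed categories to braided categories containing ${\rm Rep}\,G$. We have $({\rm Rep}\,G)'=B^G$, and faithfulness of the grading means ${\rm Rep}\,G\cap Z_2(C^G)={\rm Vec}$ [DGNO, §4.4].

The crossed braiding embeds $C^G$ in $Z(C)$, where it centralizes $B^{\rm rev}$. By dimensions, *these two subcategories are each other's centralizers*. Hence $Z_2(C^G)=C^G\cap B^{\rm rev}=Z_2(B)$. This gives the canonical trivialization $\tau_g:a^g\to a$ on $Z_2(B)$, characterized by
$$(1\otimes\tau_g)c_{a,x}=c_{x,a}^{-1}\qquad(x\in C_g).\tag{2}$$

### The canonical algebra

For braided $A$, let $\mu:A\boxtimes A\to A$ be the tensor product, with tensor structure $1\otimes c_{b,a'}\otimes1:aba'b'\to aa'bb'$. Define $L_A$ by applying (F2) to $\mu$. Its dimension is $\dim A$.

If $N$ is braided and $F:N\to D$ lifts to a braided functor $N^{\rm rev}\to Z(D)$, then $\sigma_v=c_{L,v}$ satisfies (1), by naturality of the half-braiding of $F(v)$. This applies to $\mu$ with $N=A\boxtimes A^{\rm rev}$. So $L_A$ is étale in $A\boxtimes A^{\rm rev}$. The equivalence $(A\boxtimes A)_{L_A}\simeq A$ identifies the two copies of $A$.

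### Zesting

A $G$-crossed zesting datum $\zeta=(\lambda,\nu)$ consists of invertible objects $\lambda_{g,h}\in C_e$ and isomorphisms
$$\nu_{g,h,l}:\lambda_{g,h}^{\,l}\lambda_{gh,l}\to\lambda_{h,l}\lambda_{g,hl}.$$
They are trivial when an index is $e$, and satisfy
$$(\nu_{h,l,n}\otimes1)(1\otimes\nu_{g,hl,n})(\nu_{g,h,l}^{\,n}\otimes1)=(1\otimes\nu_{g,h,ln})(c_{\lambda_{g,h}^{ln},\lambda_{l,n}}\otimes1)(1\otimes\nu_{gh,l,n}).\tag{3}$$
For $x,y,v$ of degrees $g,h,l$, the product and associator of $C^\zeta$ are
$$x\otimes^\zeta y=xy\lambda_{g,h},\qquad(1_{xyv}\otimes\nu_{g,h,l})(1_{xy}\otimes c_{\lambda_{g,h},v}\otimes1).\tag{4}$$
The half-braidings $c_{-,b}^{-1}$ of the trivial component are unchanged.

A *braided zesting* of a $\Gamma$-graded braided category is given by (4), with trivial action, together with a braiding of the form
$$c^\zeta_{x,y}=\big(c_{x,y}\circ(j_h(x)\otimes1)\big)\otimes t_{g,h}.\tag{5}$$
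Here $j_h\in{\rm Aut}_\otimes({\rm Id}_C)$ and $t_{g,h}:\lambda_{g,h}\to\lambda_{h,g}$ are trivial when an index is $0$. The braided zesting conditions express the hexagon axioms for (5).

The paper [Z1] uses the mirror images of (4) and (5). Theorems A(3) and C are invariant under reversing all braidings, so they hold in both conventions.

## 3. Proof of Theorem A

### The general product

Let $A$ be any braided fusion category with a braided $G$-action. An *$(A,G)$-category* is a $G$-graded fusion category $T$ with $A\subset T_e$ and natural isomorphisms $s_{a,v}:av\to va^g$, for $v\in T_g$, such that
$$s_{ab,v}=(s_{a,v}\otimes1)(1\otimes s_{b,v}),\qquad s_{a,vw}=(1\otimes s_{a^g,w})(s_{a,v}\otimes1),\qquad s_{a,b}=c_{a,b}.$$
A $G$-crossed category $C$ with a $G$-stable subcategory $A\subset B=C_e$ is an example, with $s=c$.

An equivariant object $(a,\rho_g:a^g\to a)$ has the half-braiding $(1\otimes\rho_g)s_{a,v}$. A morphism commutes with these half-braidings exactly when it is equivariant. So we get a braided embedding $A^G\subset Z(T)$.

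Let $C$ be as in the example, and let $Q$ be an $(A^{\rm rev},G)$-category. Then $C\boxtimes^GQ$ is an $(A\boxtimes A^{\rm rev},G)$-category. Since $\mu$ is equivariant, $L_A$ is an equivariant algebra, with $\rho_g$ determined by
$$\varepsilon\circ\mu(\rho_g)=\varepsilon^g.\tag{6}$$
Thus $L_A$ is étale in $Z(C\boxtimes^GQ)$. Define the **condensed fiber product**
$$C\circledast_AQ=(C\boxtimes^GQ)_{L_A}.$$

From now on $Q_e=A$. The trivial component of the product is then $B$. The central objects $b\boxtimes1$, for $b\in B^{\rm rev}\subset Z(C)$, centralize $L_A$. By (F3) and (F5), the product is a $G$-crossed extension of $B$.

Suppose $A\subset Z_2(B)$ and $Q$ is a $G$-crossed extension of $A$. Then we take $s_{a,v}=(1\otimes\tau_g^{-1})c_{v,a}^{-1}$. By (2) and (6), the half-braiding of $L_A$ is then $c_{-,L_A}^{-1}$. For pointed $A$ we recover the product of [Z3].

**Proposition 3.1.** There is a braided equivalence
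$$(C\circledast_AQ)^G\simeq C^G\#_{A^G}Z(Q).$$
It respects the free modules on the objects of $C^G$ that centralize $A^G$. In particular, taking $G$ trivial, $X\#_AZ(A)\simeq X$ for all braided fusion categories $A\subset X$.

*Proof.* Put $\mathbb L=L_{A^G}\in Z(C)\boxtimes Z(Q)$, and let $\Delta\subset G^2$ be the diagonal. The tensor product of $A^G$ factors as
$$(A\boxtimes A)^{G^2}\xrightarrow{\rm Res}(A\boxtimes A)^\Delta\xrightarrow{\mu}A^G.$$
Taking right adjoints shows that $\mathbb L$ is coinduced from $(L_A,\rho)$.

As an algebra in $C\boxtimes Q$, it is therefore a product of translates of $L_A$, indexed by $i\in\Delta\backslash G^2$. Its half-braiding with an object of degree $\gamma\in G^2$ carries the factor $i$ to the factor $i\gamma$. Hence $(C\boxtimes Q)_{\mathbb L}$ is an indecomposable multifusion category. Its $(\Delta,\Delta)$-block consists of the $L_A$-modules supported in degrees $\Delta$, and so equals $C\circledast_AQ$.

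Projection to a diagonal block induces an equivalence of centers [KZ, Thm. 2.5.1]. So (F3) gives
$$Z(C\circledast_AQ)\simeq(Z(C)\boxtimes Z(Q))^{\rm loc}_{\mathbb L},$$
and this matches the free modules on objects centralizing $\mathbb L$. Now take the centralizer of $B^{\rm rev}$ on both sides. By (F3) and (F5) we obtain $(C\circledast_AQ)^G$ and $(C^G\boxtimes Z(Q))^{\rm loc}_{\mathbb L}$. ∎

### Parts (1) and (2)

Let $A$ be pointed and let $\zeta$ take values in $A$. Formula (4), with $s$ in place of $c$, defines a zesting $T^\zeta$ of any $(A,G)$-category. Indeed, once naturality and multiplicativity of $s$ are used to move all the $\lambda$'s to the right, the pentagon becomes (3). A graded tensor functor that fixes $A$ and preserves $s$ induces a tensor functor between the zestings.

*Construction of $Q_\zeta$.* Let $Q^0=A\rtimes G$, with objects $[g]a$ and product $[g]a\otimes[h]b=[gh]a^hb$. It is both an $(A,G)$-category and an $(A^{\rm rev},G)$-category, through
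$$s^+_{a,[h]b}=c_{a^h,b},\qquad s^-_{a,[h]b}=c_{b,a^h}^{-1}.$$
Let $Q_\zeta$ be the zesting of $Q^0$ with respect to $s^+$. It is pointed.

The maps $s^-$ still make $Q_\zeta$ an $(A^{\rm rev},G)$-category. The only new associator occurring in the axioms is the inverse associator of $(v,w,a^{gh})$. It equals $c^{-1}_{\lambda_{g,h},a^{gh}}$, which is exactly the last factor of $s^-_{a,vw\lambda_{g,h}}$.

*The equivalence.* Define
$$F:C\boxtimes^GQ^0\to C,\qquad x\boxtimes[g]a\mapsto xa,$$
with tensor structure $1\otimes c_{a,y}\otimes1:xayb\to xya^hb$. The crossed hexagon axioms show that $F$ is a tensor functor. It fixes $1\boxtimes A$. It carries $s^+$ to $c$, because $(1\otimes c_{a^h,b})(c_{a,y}\otimes1)=c_{a,yb}$. So it induces a surjective graded tensor functor
$$F:C\boxtimes^GQ_\zeta=(C\boxtimes^GQ^0)^\zeta\longrightarrow C^\zeta.\tag{7}$$

A simple object whose image contains $1$ lies in $A\boxtimes A$, and on that subcategory $F=\mu$. Hence the algebra of (F2) is $L_A$.

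We check its half-braiding. Let $v=y\boxtimes[h]d$. The functor $F$ carries $s_{a\boxtimes b,v}=c_{a,y}\boxtimes s^-_{b,[h]d}$ to
$$(1_y\otimes c^{-1}_{d,(ab)^h})(c_{ab,y}\otimes1_d).$$
This expression is natural in the object $ab\in A$. Naturality with respect to $\varepsilon:\mu(L_A)\to1$, together with (6), gives (1). So (7) induces a graded tensor equivalence $C\circledast_AQ_\zeta\simeq C^\zeta$.

This equivalence is the identity on $B$. For $b\in B$, it carries the half-braiding of $b\boxtimes1$ with $v$ to $(1\otimes c_{d,b}^{-1})(c_{y,b}^{-1}\otimes1)=c_{yd,b}^{-1}$. By (F5) it is an equivalence of $G$-crossed extensions.

*The converse.* Let $Q$ be pointed with $Q_e=A$, and choose invertible objects $q_g\in Q_g$. Sending $x$ to the free module on $x\boxtimes q_g$ defines a $B$-module functor $C_g\to(C\circledast_AQ)_g$. It is fully faithful, because $q_ga\cong q_g$ forces $a\cong1$. It is essentially surjective, because $x\boxtimes q_ga$ and $xa\boxtimes q_g$ have isomorphic free modules.

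So the two extensions define the same homomorphism $G\to{\rm Pic}(B)$. By [Z2, Thm. 3.12], such extensions are related by zesting. (This is the argument of [Z3].) Part (1) is proved, and (2) follows from Proposition 3.1.

### Part (3)

Regard $C$ as $\Gamma$-crossed with trivial action, and take $A=(C_0)_{\rm pt}$. Put $P={\rm Vec}_U\boxtimes^\Gamma Q_\zeta$. This is a pointed $U$-graded fusion category, and $C\boxtimes^UP=C\boxtimes^\Gamma Q_\zeta$.

Let $x,y$ be simple objects of universal degrees $u,u'$ and $\Gamma$-degrees $g,h$. Let $a,b\in A$ be invertible. Conjugating $c^\zeta_{xa,yb}$ by the tensor structure of (7) gives $F(c_{x,y}\boxtimes\beta)$, where
$$\beta=\chi_b(x)\,j_h(xa)\;c_{a,b}\otimes t_{g,h}.$$
Tensor automorphisms of the identity are constant on universal components. So $\beta$ depends only on the objects $(u,[g]a)$ and $(u',[h]b)$ of $P$.

Since $F$ is faithful, $c\boxtimes\beta$ satisfies the hexagon axioms. Since $c$ satisfies them, so does $\beta$. Thus $P$ is braided and $F:C\boxtimes^UP\to C^\zeta$ is a braided functor.

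The simple summands of $L_A$ are invertible and are sent to $1$. By faithfulness they span a transparent Tannakian subcategory, whose regular algebra is $L_A$. By (F2), $C^\zeta$ is the corresponding de-equivariantization. ∎

## 4. Proof of Theorem B

The idea is to place $X$, $M$ and $Y$ in one fusion category, where $M$ and $Y$ play symmetric roles. We use a variant of [DNO, Thm. 3.6].

**Lemma 4.1.** Let $X^{\rm rev},M^{\rm rev}\subset Z(D)$ be fusion subcategories that centralize each other. Suppose the forgetful functor embeds each of them fully in $D$. Let $A$ be their intersection in $D$, with the braiding of $X$. Then $M$ induces the reverse braiding on $A$. The subcategory of $D$ generated by $X$ and $M$ is $(X\boxtimes M)_{L_A}$, compatibly with the embeddings and half-braidings of $X$ and $M$.

*Proof.* Write $e^X,e^M$ for the half-braidings. For $a,b\in A$ we have $e^M_{b,a}=(e^X_{a,b})^{-1}=c_{b,a}$, which proves the first claim.

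The functor $x\boxtimes m\mapsto xm$, with tensor structure $1\otimes e^M\otimes1$, lifts to a braided functor $(X\boxtimes M)^{\rm rev}\to Z(D)$. A simple object whose image contains $1$ lies in $A\boxtimes A$, and there the functor is $\mu$. Now apply (F2). The half-braidings agree on free modules, hence on their summands. ∎

Given $M$ as in Theorem B, put $N=X\boxtimes M$, $D=N_{L_A}$ and $Y=N^{\rm loc}_{L_A}$.

**Step 1: three subcategories.** The free module functor embeds $X$ and $M$ fully in $D$, with intersection $A$. This follows by adjunction from $L_A=\bigoplus a^*\boxtimes a$.

The subcategories $N$ and $N^{\rm rev}$ of $Z(N)$ are each other's centralizers. By (F3), we obtain subcategories $X^{\rm rev},M^{\rm rev},Y\subset Z(D)$ that pairwise centralize each other, and
$$Y=(X^{\rm rev}\vee M^{\rm rev})'.$$
The criterion for a free module to be local gives, inside $D$,
$$X\cap Y=K,\qquad M\cap Y=\text{the centralizer of }A\text{ in }M.\tag{8}$$
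Free modules on transparent objects are transparent. So $E$ and $Z_2(M)$ lie in $Z_2(Y)$.

**Step 2: dimensions.** Consider the intersection of $X^{\rm rev}$ and $M^{\rm rev}$ inside $Z(D)$. It consists of those $a\in A$ for which $e^X_{a,-}=e^M_{a,-}$.

On $x\in X$ these two half-braidings are $c_{x,a}^{-1}$ and $c_{a,x}$. So they agree on $X$ exactly when $a\in Z_2(X)$. Likewise they agree on $M$ exactly when $a\in Z_2(M)$. Since $X$ and $M$ generate $D$, the intersection is $E$. By (F1),
$$\dim Y=\frac{(\dim D)^2\dim E}{\dim X\dim M}=\frac{\dim X\dim M\dim E}{(\dim A)^2}=\frac{\dim K\dim M}{\dim A}.$$
This proves assertion (1).

**Step 3: the inverse.** Apply Lemma 4.1 to $X^{\rm rev},Y\subset Z(D)$. They generate a subcategory $(X\boxtimes Y^{\rm rev})_{L_K}$ of dimension $\dim X\dim Y/\dim K=\dim D$. Hence
$$D\simeq(X\boxtimes Y^{\rm rev})_{L_K}.\tag{9}$$

We have $E\subset K$, $K'=A$, and $E\subset Z_2(Y)$. So Steps 1 and 2 apply with $(K,Y^{\rm rev})$ in place of $(A,M)$. They show that $X\#_KY^{\rm rev}$ is the centralizer of $X^{\rm rev}\vee Y$ in $Z(D)$, and that it has dimension $\dim M$.

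This centralizer contains $M^{\rm rev}$, so it equals $M^{\rm rev}$. The embedding of $A$ in it is the original one, because $D$ identifies the two copies of $A$. Thus one composite of the two maps in the theorem is the identity. Exchanging $A$ and $K$ gives the other.

**Step 4: the remaining assertions.** Applying (8) to the presentation (9) shows that $M\cap Y$ is also the centralizer of $K$ in $Y$. Step 1, applied to both presentations, gives $Z_2(M)=Z_2(Y)$. This proves (2).

A grading of $M$ with trivial component $A$ extends uniquely to a grading of $D$ with trivial component $X$. Its restriction to $Y$ has trivial component $K$, and is faithful by (1). The same construction applied to (9) is inverse to this one. This proves (3). ∎

## 5. Proof of Theorem C, and consequences

We use §4 with $X=C$ and $M=P$. By (9), $D$ is $\Gamma\times\Gamma$-graded, with $D_{(g,0)}=C_g$ and $D_{(0,g)}=Y_g$.

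Let $x\in C$ and $p\in P$ be simple. The product $xp$ lies in $Y$ exactly when $x\boxtimes p$ centralizes $L_A$, that is, when $x\in C_{\kappa(p)}$. Therefore
$$p\in D_{(-\kappa(p),\,|p|)}.\tag{10}$$
For invertible $a\in A$, the charge $\kappa(a)$ is minus the degree of $a$ in $C$. So the charges occurring in a component of a pointed $P$ form a single coset of $\Gamma_A$.

### Necessity

Each $k\in K$ has two half-braidings, coming from $X^{\rm rev}$ and from $Y$. For $w\in D$ put
$$\Omega_{k,w}=(e^X_{k,w})^{-1}e^Y_{k,w}\in{\rm Aut}(kw).$$
This is natural in $w$. For $w\in C$ it is the monodromy of $C$, and for $w\in Y$ it is the monodromy of $Y$. Also,
$$\Omega_{k,xw}=(e^X_{k,x}\otimes1)^{-1}(1\otimes\Omega_{k,w})(e^Y_{k,x}\otimes1).\tag{11}$$

*Claim: if $\Omega_{k,w}={\rm id}$ for all $k$, then $w\in P$.*

By §4, $P$ consists of the local modules in the presentation (9). Locality of $w$ is the equation $(1\otimes\varepsilon)e=\varepsilon\otimes1$, where $e$ is the half-braiding with $w$ of the free module on $L_K$. That free module is $\bigoplus k^*k$, and $e$ uses $e^X$ on the first factor and $e^Y$ on the second. Under the hypothesis, $e$ is just $e^X$. The equation then follows from naturality of $e^X$ for the morphism $\varepsilon$ of $K$. This proves the claim.

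Now suppose $Y\simeq C^\zeta$. The identity of the underlying category is a left $K$-module equivalence $C_g\to Y_g$. By (F4) it is isomorphic to $-\otimes w_g$, for some $w_g\in D_{(-g,g)}$. Its adjoint $-\otimes w_g^*$ is its inverse, so $\dim w_g=1$ and $w_g$ is invertible.

By (5), zesting multiplies the monodromy of a simple $k\in K$ with $x\in C_g$ by $j_g(k)$. Hence
$$\Omega_{k,xw_g}=j_g(k)\,\Omega_{k,x}\otimes1,$$
and (11) gives $\Omega_{k,w_g}=j_g(k)\,{\rm id}$.

By (F1), there is an invertible $z_g\in C$ with $\chi_{z_g}=j_g$. By (11) and the claim, $p_g=z_g^{-1}w_g$ lies in $P$. It is invertible, and (10) gives
$$|p_g|=g,\qquad\kappa(p_g)=g+\deg z_g.\tag{12}$$
Every component of $P$ thus contains an invertible object. Since $P_0$ is pointed, so is $P$. The charge condition follows from (12). If $j={\rm id}$, we may take $z_g=1$, which gives the condition with $\Gamma_A$.

### Sufficiency

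Choose invertible objects $p_g\in P$ and $z_g\in C$ satisfying (12), with $p_0=z_0=1$. Under the condition with $\Gamma_A$ we can take every $z_g=1$.

Put $w_g=z_gp_g\in D_{(-g,g)}$. Then $\Psi(x)=xw_g$, for $x\in C_g$, is a graded linear equivalence $C\to Y$. Choose invertible $\lambda_{g,h}\in K$ and isomorphisms
$$\varphi_{g,h}:w_gw_h\to\lambda_{g,h}w_{g+h},$$
trivial when an index is $0$.

For $y\in C$, put $\sigma_{w,y}=(e^X_{y,w})^{-1}:wy\to yw$. This is natural and multiplicative in both $w\in D$ and $y$. It equals $c_{w,y}$ when $w\in C$. Define
$$J:\Psi(x)\Psi(y)=xw_gyw_h\xrightarrow{\ \sigma\ }xyw_gw_h\xrightarrow{\ \varphi\ }\Psi(xy\lambda_{g,h}).$$
Transport the associator and braiding of $Y$ along $(\Psi,J)$. The coherence axioms then hold automatically, so it suffices to show that the results have the forms (4) and (5).

Let $\Sigma:xw_gyw_hvw_l\to xyvw_gw_hw_l$ move the $w$'s to the right using $\sigma$. By naturality, $J(J\otimes1)$ followed by $c_{\lambda_{g,h},v}$ equals $(1\otimes\phi_1)\Sigma$. Similarly $J(1\otimes J)=(1\otimes\phi_2)\Sigma$. Here
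$$\phi_1=(1\otimes\varphi_{g+h,l})(\varphi_{g,h}\otimes1),\qquad\phi_2=(1\otimes\varphi_{g,h+l})(\sigma_{w_g,\lambda_{h,l}}\otimes1)(1\otimes\varphi_{h,l}).$$
So the transported associator is (4), with $\nu_{g,h,l}\otimes1=\phi_2\phi_1^{-1}$.

The object $\Psi(x)$ is the free module on $xz_g\boxtimes p_g$, which centralizes $L_A$. So braidings between such objects can be computed in $C\boxtimes P$. Expanding by the hexagon axioms and conjugating by $\sigma$ gives
$$\chi_{z_h}(x)\;c_{x,y}\otimes\beta_{g,h},$$
where $\beta_{g,h}:w_gw_h\to w_hw_g$ is the image of the braiding of $z_g\boxtimes p_g$ with $z_h\boxtimes p_h$. This is (5), with $j_h=\chi_{z_h}$ and $t_{g,h}\otimes1=\varphi_{h,g}\beta_{g,h}\varphi_{g,h}^{-1}$. ∎

### Consequences

**Corollary 5.1.** Let $C^\zeta$ be any braided zesting of a non-degenerate $C$, and let $P$ be the associated pointed category. Then $Z_2(C^\zeta)\simeq Z_2(P)$. If $C^\zeta$ is non-degenerate, then $[C^\zeta]=[C][P]$ in the Witt group. If in addition $C$ is pseudo-unitary, the multiplicative central charges of $C$ and $C^\zeta$ differ by an eighth root of unity.

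*Proof.* The first statement is Theorem B(2). Passing to local modules preserves the Witt class and, in the pseudo-unitary case, the central charge [DMNO]. The normalized Gauss sum of a metric group is an eighth root of unity. ∎

**Corollary 5.2.** Let $C$ be non-degenerate, with $\Gamma$ cyclic and $Z_2(C_0)$ Tannakian. Then every non-degenerate braided $\Gamma$-extension of $C_0$ is, after regrading by an automorphism of $\Gamma$, a braided zesting of $C$ with $j={\rm id}$.

*Proof.* Write the extension as $C\#_AP$. By Theorem B(2), $P$ is non-degenerate.

For simple $p\in P$, the algebra $pp^*\in P_0$ is a twisted group algebra of the stabilizer $S\subset{\rm Inv}(A)$ of $p$. Invertible objects centralize $pp^*$, so $S$ lies in $Z_2(A)=Z_2(C_0)$. Since $S$ is cyclic and spans a Tannakian subcategory, $pp^*$ is commutative and so equals its left center. But $pp^*$ is Morita equivalent to $1$ in $P$, and the left center is a Morita invariant [Os, §5]. Hence $pp^*\cong1$, and $P$ is pointed.

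By non-degeneracy, $\kappa:{\rm Inv}(P)\to\Gamma$ is onto. It therefore induces a surjection $\Gamma={\rm Inv}(P)/{\rm Inv}(A)\to\Gamma/\Gamma_A$. As $\Gamma$ is cyclic, this differs from the projection by an automorphism of $\Gamma$. Regrade and apply Theorem C. ∎

**Example 5.3.** Take $C=SU(4)_2$ and $\Gamma=\mathbb Z/4$. Then $A$ is generated by an invertible object $a$ of order 4, degree 2 and twist $-i$. So $\Gamma_A=\{0,2\}$.

Let $P$ be the pointed category on $(\mathbb Z/4)^2$ with $q(m,n)=e^{2\pi i(m^2+n^2)/8}$. Embed $A^{\rm rev}$ by $a\mapsto(1,1)$, and grade $P$ by $m-n$. The charge is $\pm(m+n)$, which agrees with the degree modulo 2. By Theorem C, $C\#_AP$ is a braided zesting of $C$. Its central charge is $i$ times that of $C$.

Every pointed symmetric subcategory of $C$ is Tannakian, and minimal non-degenerate extensions of Tannakian categories are Drinfeld centers. So the braided zestings of $C$ supplied by the theorem of [Z3] all preserve the Witt class, and none of them gives this example.

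## 6. Proof of Theorem D

Put $X=C^G$. By (F5), its Müger center is $E$, lifted to $B^G$ by $\tau$. Take $A=E^G=E\vee{\rm Rep}\,G$. This is a symmetric subcategory whose centralizer is $K=B^G$.

By (F5), equivariantization identifies marked extensions of $B$ with braided categories $Y\supset B^G$ such that $Z_2(Y)=E$ and $({\rm Rep}\,G)'=B^G$. By the double centralizer formula, these conditions are equivalent to
$$Z_2(Y)=E,\qquad\text{the centralizer of }K\text{ in }Y\text{ is }A.$$

The action on $E$ induced by a $G$-crossed extension of $E$ is canonically trivialized. So in the same way, $P\mapsto M=P^G$ identifies these extensions with braided categories $M\supset A$ such that
$$Z_2(M)=E,\qquad\text{the centralizer of }A\text{ in }M\text{ is }A.$$

Since $A\cap K=A$, Theorem B matches the two sets of conditions. Hence $P\mapsto C^G\#_AP^G$ is a bijection onto the equivariantizations of marked extensions.

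It remains to identify this map. By Proposition 3.1,
$$C^G\#_AP^G\subset C^G\#_AZ(P)\simeq(C\circledast_EP)^G.$$
By Theorem B(1), the left side has dimension $|G|^2\dim B$, and so does the right side. The inclusion is therefore an equality. The embedding of $B^G$ is given by free modules, so it lies over the identification $B\simeq(C\circledast_EP)_e$ and supplies the marking. ∎
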